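\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\PS}{P\Sigma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\ad}{ad}

\title{There are only $n-m+1$ ways to forget $n-m$ rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pure loop braid group $\PS_n$ is the group of pure motions of $n$ unlinked oriented rings in $\mathbb{R}^3$. For $m\ge3$ we classify the homomorphisms $\PS_n\to\PS_m$ that are surjective on rational first homology. Up to conjugacy, such a homomorphism keeps $m$ rings, places the base point at infinity or at one of the other rings, and multiplexes crossings. In particular $\PS_n$ has exactly $\binom nm(n-m+1)$ normal subgroups with quotient $\PS_m$. Along the way we classify the homomorphisms from $\PS_n$ to torsion-free hyperbolic groups. We also compute $\Aut(\PS_n)$ and deduce Makri's conjecture on the automorphisms of the welded braid group.
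\end{abstract}

\tableofcontents

\section{Introduction}

Let $F_n$ be the free group on $x_1,\dots,x_n$, and let $\PS_n<\Aut(F_n)$ be the group of automorphisms that send each $x_i$ to a conjugate of itself. It is called the \emph{pure loop braid group}, the pure welded braid group or the McCool group. By work of Dahm and Goldsmith \cite{Gol}, it is the group of motions of $n$ unlinked oriented rings in $\mathbb{R}^3$ that return every ring to itself; see \cite{Dam} for a survey. Forgetting rings gives surjections $\PS_n\to\PS_m$ for $m\le n$. Are these the only ones?

For the pure braid groups of a closed surface of genus at least $2$, Chen \cite{Che17} proved that every surjection is forgetful up to an automorphism. For rings there is a second construction. Write $[n]=\{1,\dots,n\}$ and $[n]_0=\{0,1,\dots,n\}$. For distinct $i,j\in[n]$, let $\chi_{ij}$ send $x_i$ to $x_jx_ix_j^{-1}$ and fix the other generators; this motion passes the $i$th ring through the $j$th. Let $\chi_{0j}$ be conjugation by $x_j^{-1}$. We regard the index $0$ as the base point at infinity.

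Call an injection $s:[m]_0\to[n]_0$ \emph{admissible} if $s([m])\subset[n]$. It defines a surjection
\begin{equation}\label{ps}
p_s:\PS_n\to\PS_m,\qquad \chi_{s(a)s(b)}\mapsto\chi_{ab}\quad(a\in[m]_0,\ b\in[m]),\qquad\text{all other }\chi_{ij}\mapsto1 .
\end{equation}
If $s(0)=0$, then $p_s$ is the usual forgetful map. If $s(0)\ne0$, then $p_s$ shrinks the ring $s(0)$ to a point and uses it as the new base point. A vector $k=(k_1,\dots,k_m)$ of nonzero integers defines an endomorphism
\begin{equation}\label{mu}
\mu_k:\PS_m\to\PS_m,\qquad \chi_{ab}\mapsto\chi_{ab}^{k_b}.
\end{equation}
This is the multiplexing of crossings of Miyazawa--Wada--Yasuhara \cite{MWY}, applied to braids.

We call a homomorphism \emph{dominant} if it is surjective on $H_1(-;\QQ)$. Every homomorphism with image of finite index is dominant, and so are the maps $p_s$ and $\mu_k$. Our main theorem says that these maps account for all dominant homomorphisms.

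\begin{thm}[{\bf The classification of dominant homomorphisms}]\label{main}
Let $n\ge2$ and $m\ge3$, and let $\varphi:\PS_n\to\PS_m$ be dominant. Then $n\ge m$, and there are a unique admissible $s$, a unique $k\in(\ZZ\setminus\{0\})^m$ and a unique $g\in\PS_m$ such that
\[
\varphi(\gamma)=g\,\mu_k(p_s(\gamma))\,g^{-1}\qquad\text{for all }\gamma\in\PS_n .
\]
\end{thm}

This answers the question above.

\begin{thm}[{\bf The classification of surjections}]\label{surj}
Let $n\ge m\ge3$. A homomorphism $\PS_n\to\PS_m$ with image of finite index is surjective, and it equals some $p_s$ followed by an automorphism of $\PS_m$. There are exactly $\binom nm(n-m+1)$ normal subgroups of $\PS_n$ with quotient isomorphic to $\PS_m$.
\end{thm}

So once the $m$ surviving rings are chosen, there are $n-m+1$ ways to forget the others, one for each position of the base point. We make no claim about non-dominant homomorphisms when $m\ge3$.

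Homomorphisms between classical braid groups are studied in \cite{CKM,DHMS}, and Bellingeri--Paris \cite{BP} classified the homomorphisms from the virtual braid group $VB_n$ to $VB_m$ for $n\ge5$ and $m\le n$. For $\PS_n$, the closest earlier result that we know is Cohen's computation of the first resonance variety \cite{Coh}. It constrains the surjections onto free groups, which is the case $m=2$ of our problem. We know of no earlier classification for $m\ge3$.

\subsection{The strategy of proof}
We first find $s$ and $k$. To do so, we compose $\varphi$ with the free quotients of $\PS_m$ and compare the resulting subspaces of $H^1(\PS_n;\QQ)$. Matching free or surface quotients through their subspaces of $H^1$ is a technique used by Chen \cite{Che16,Che17} for surface braid groups and by Cohen--Falk--Randell \cite{CFR} for pure braid groups.

We then pass from homology to the group. A computation with Johnson homomorphisms shows that $\varphi$ factors through $p_s$, and that the induced endomorphism of $\PS_m$ preserves $\Inn(F_m)$. As in the work of Dyer--Formanek \cite{DF} on $\Aut(F_m)$, this gives an endomorphism $\psi$ of $F_m$. Since $\varphi$ need not be onto, neither need $\psi$. The last step uses cyclic splittings of $F_m$ to show that the elements $\psi(x_b)$ are powers of the members of a basis.

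\subsection{The key ingredient}
The first step needs an answer to the following question.

\begin{question}
What are the homomorphisms from $\PS_n$ to a free group?
\end{question}

A \emph{triple} is a three-element subset $\tau\subset[n]_0$. Let $r_\tau:\PS_n\to Q_\tau$ be the quotient that kills every $\chi_{ij}$ with $\{i,j\}\not\subset\tau$. The group $Q_\tau$ is free, of rank $2$ if $0\in\tau$ and of rank $3$ otherwise. Recall that a group is \emph{commutative transitive} if the centralizer of every nontrivial element is abelian. Free groups and torsion-free hyperbolic groups have this property.

\begin{thm}[{\bf Homomorphisms to commutative transitive groups}]\label{key}
Let $n\ge2$ and let $\Lambda$ be commutative transitive. Every homomorphism $\PS_n\to\Lambda$ with nonabelian image factors through $r_\tau$ for some triple $\tau$.
\end{thm}

Since $\PS_2$ is free of rank $2$, this also settles the case $m=2$. The corresponding statement for pure surface braid groups and hyperbolic targets is due to Chen \cite{Che20}.

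\subsection{Other applications}
Let $\mathfrak S_m$ be the symmetric group. The \emph{welded braid group} $WB_m=\PS_m\rtimes\mathfrak S_m$ is generated by $\PS_m$ and the permutations of the $x_b$. Adding the inversions of the $x_b$ gives the extended group $\widetilde{WB}_m=\PS_m\rtimes(\ZZ/2\wr\mathfrak S_m)<\Aut(F_m)$. The case $n=m$ of Theorem \ref{main} has the following consequence, whose second part was conjectured by Makri \cite{Mak}.

\begin{cor}\label{aut}
For $m\ge3$ we have $\Aut(\PS_m)\cong\widetilde{WB}_m$ and $\Out(WB_m)\cong\ZZ/2$.
\end{cor}

\section{The translation of the problem into generators and relations}
In this section we rewrite the presentation of $\PS_n$ so that the base point is treated like a ring, and we read off the first cohomology. Automorphisms are composed from right to left. We write $\iota(w)$ for the inner automorphism $x\mapsto wxw^{-1}$, so that
\begin{equation}\label{inner}
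\gamma\,\iota(w)\,\gamma^{-1}=\iota(\gamma(w))\qquad\text{for }\gamma\in\Aut(F_n).
\end{equation}

\subsection{A presentation of $\PS_n$}
\begin{lem}\label{pres}
The group $\PS_n$ is presented by the generators $\chi_{ij}$, where $i\in[n]_0$, $j\in[n]$ and $i\ne j$, and the following relations.

\smallskip\noindent
{\rm(R1)} For each $j$, the elements $\chi_{ij}$ with $i\in[n]_0\setminus\{j\}$ commute, and their product is $1$.

\noindent
{\rm(R2)} If $i,j,h,l$ are distinct, then $\chi_{ij}$ commutes with $\chi_{hl}$.
\end{lem}
\begin{proof}
By McCool \cite{McC}, the group $\PS_n$ is presented by the $\chi_{ij}$ with $i,j\in[n]$ and the relations
\[
[\chi_{ij},\chi_{hj}]=[\chi_{ij},\chi_{hl}]=[\chi_{ij}\chi_{hj},\chi_{ih}]=1,
\]
where different letters denote different indices. Relation (R1) holds in $\PS_n$ and eliminates $\chi_{0j}$. The instances of (R2) that involve the index $0$ hold by (\ref{inner}). Conversely, (R1) writes $\chi_{ij}\chi_{hj}$ as the product of the $\chi_{lj}^{-1}$ over $l\in[n]_0\setminus\{i,j,h\}$, and each factor commutes with $\chi_{ih}$ by (R2). So (R1) and (R2) imply McCool's relations.
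\end{proof}

The assignments (\ref{ps}) and (\ref{mu}) respect (R1) and (R2), so $p_s$ and $\mu_k$ are homomorphisms. If we kill the generators that $p_s$ sends to $1$, the presentation of $\PS_n$ becomes that of $\PS_m$. Therefore
\begin{equation}\label{kernel}
\ker p_s\text{ is normally generated by the }\chi_{ij}\text{ with }p_s(\chi_{ij})=1 .
\end{equation}
In $Q_\tau$ no relation (R2) survives, and for each $j\in\tau\setminus\{0\}$ relation (R1) makes the two remaining generators with second index $j$ inverse to each other. So $Q_\tau$ is free of rank $|\tau\setminus\{0\}|$.

\subsection{The computation of $H^1(\PS_n;\QQ)$}
By Lemma \ref{pres}, the group $H_1(\PS_n;\ZZ)$ is free abelian and
\[
H^1(\PS_n;\QQ)=\bigoplus_{j=1}^nH_j ,
\]
where $H_j$ consists of the homomorphisms to $\QQ$ that vanish on all $\chi_{il}$ with $l\ne j$. For distinct $i,h\in[n]_0\setminus\{j\}$, let $e^j_{ih}\in H_j$ take the value $1$ on $\chi_{ij}$, the value $-1$ on $\chi_{hj}$, and the value $0$ on the other generators. We call $e^j_{ih}=-e^j_{hi}$ the \emph{root} of the edge $\{i,h\}$ of the complete graph on $[n]_0\setminus\{j\}$. These roots span $H_j$. The roots of a set of edges are linearly dependent exactly when the set contains a cycle. For a triangle, the only relation up to scale is
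\begin{equation}\label{triangle}
e^j_{ih}+e^j_{hl}+e^j_{li}=0 .
\end{equation}
For a triple $\tau$, put
\[
C_\tau=r_\tau^*H^1(Q_\tau;\QQ)=\operatorname{span}\{e^j_{ih}:\{i,j,h\}=\tau,\ j\ne0\}.
\]
This space is a sum of lines, one in $H_j$ for each $j\in\tau\setminus\{0\}$. In particular $C_\tau\cap C_{\tau'}=0$ when $\tau\ne\tau'$. The spaces $C_\tau$ are the resonance components found in \cite{Coh}.

\section{The classification of homomorphisms to free groups}
This section has three parts. We prove Theorem \ref{key}, record a property of the spaces $C_\tau$, and combine the two to find the action of a dominant homomorphism on homology.

\subsection{The proof of Theorem \ref{key}}
\begin{proof}[\bf Proof of Theorem \ref{key}]
Let $\varphi:\PS_n\to\Lambda$ have nonabelian image. For $j\in[n]$, let $A_j$ be the abelian group generated by the $\varphi(\chi_{ij})$, and let $S_j=\{i:\varphi(\chi_{ij})\ne1\}$. By (R1), the set $S_j$ has at least two elements when $A_j\ne1$.

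Suppose that $A_j$ and $A_l$ do not commute. By commutative transitivity, no nontrivial element of $A_j$ commutes with a nontrivial element of $A_l$. So (R2) forces $i=h$ whenever $i\in S_j\setminus\{l\}$ and $h\in S_l\setminus\{j\}$. Both sets are nonempty. It follows that
\begin{equation}\label{support}
S_j=\{i,l\}\quad\text{and}\quad S_l=\{i,j\}\qquad\text{for some }i\notin\{j,l\}.
\end{equation}

Such a pair $j,l$ exists because the image is nonabelian. Fix one and put $\tau=\{i,j,l\}$. Let $h\notin\{j,l\}$ satisfy $A_h\ne1$. By commutative transitivity, $A_h$ fails to commute with one of $A_j$ and $A_l$, say with $A_j$. Applying (\ref{support}) to the pair $j,h$ gives $h=i$ and $S_h=\{j,l\}$. Thus $\varphi$ kills every generator whose two indices do not both lie in $\tau$.
\end{proof}

\subsection{A property of the subspaces $C_\tau$}
\begin{lem}\label{three}
Let $\tau_1,\tau_2,\tau_3$ be distinct triples, and let $u_t\in C_{\tau_t}$ be nonzero classes with $u_1+u_2+u_3=0$. Then there is an index $j$ such that $u_1,u_2,u_3$ are multiples of the roots in $H_j$ of the three edges of a triangle.
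\end{lem}
\begin{proof}
Choose $j$ such that some $u_t$ has a nonzero component in $H_j$. The three components in $H_j$ sum to zero, and the nonzero ones are multiples of roots of distinct edges. So all three are nonzero, and the edges $\tau_t\setminus\{j\}$ form a triangle. Then $\tau_1\cap\tau_2\cap\tau_3=\{j\}$. Hence $j$ is unique, and all other components vanish.
\end{proof}

\subsection{The action of a dominant homomorphism on homology}
\begin{prop}\label{homology}
Let $m\ge3$ and let $\varphi:\PS_n\to\PS_m$ be dominant. There are a unique admissible $s$ and a unique $k\in(\ZZ\setminus\{0\})^m$ such that $\varphi$ and $\mu_k\circ p_s$ induce the same map on $H_1(-;\ZZ)$.
\end{prop}
\begin{proof}
The map $\varphi^*$ is injective on $H^1(-;\QQ)$. Let $\sigma\subset[m]_0$ be a triple. Since $r_\sigma\circ\varphi$ is dominant, its image is a noncyclic subgroup of a free group, and so it is nonabelian. By Theorem \ref{key} there is a triple $\tau(\sigma)\subset[n]_0$ with
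\[
\varphi^*C_\sigma\subset C_{\tau(\sigma)} .
\]
The map $\sigma\mapsto\tau(\sigma)$ is injective, because $\dim(C_\sigma\oplus C_{\sigma'})\ge4$ for $\sigma\ne\sigma'$, while $\dim C_\tau\le3$.

Fix $b\in[m]$ and consider the complete graph on $[m]_0\setminus\{b\}$. It has $m\ge3$ vertices, so every edge lies in a triangle and any two edges are joined by a chain of triangles. Apply $\varphi^*$ to the relations (\ref{triangle}) and use Lemma \ref{three}. We find an index $j(b)\in[n]$ such that $\varphi^*$ takes every root in $H_b$ to a nonzero multiple of a root in $H_{j(b)}$. The resulting map on edges takes triangles to triangles.

The edges at a vertex $a$ are pairwise adjacent and have independent roots. Their images are therefore pairwise adjacent and contain no triangle. So these images have a unique common vertex, which we call $s_b(a)$. For a triangle with vertices $a,c,d$, the image triangle has vertices $s_b(a),s_b(c),s_b(d)$. Thus $s_b$ is injective, and $\varphi^*e^b_{ac}$ is a multiple of $e^{j(b)}_{s_b(a)s_b(c)}$. By (\ref{triangle}) the multiple does not depend on $a$ and $c$, and it is an integer because $\varphi^*$ preserves integral classes. Putting $s_b(b)=j(b)$, we obtain an injection $s_b:[m]_0\to[n]_0$ and an integer $k_b\ne0$ with
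\begin{equation}\label{roots}
\varphi^*e^b_{ac}=k_b\,e^{s_b(b)}_{s_b(a)s_b(c)} .
\end{equation}
In particular $\tau(\sigma)=s_b(\sigma)$ for every triple $\sigma$ containing $b$.

We claim that $s_b$ does not depend on $b$. Let $b'\in[m]\setminus\{b\}$. For each $a\notin\{b,b'\}$ we have $s_b(\{a,b,b'\})=s_{b'}(\{a,b,b'\})$. There are at least two such $a$. Intersecting, we get $s_b(\{b,b'\})=s_{b'}(\{b,b'\})$, and then $s_b(a)=s_{b'}(a)$. The independent classes $\varphi^*e^b_{ab'}$ and $\varphi^*e^{b'}_{ab}$ lie in the same $C_\tau$, which meets each $H_j$ in at most a line. So $s_b(b)\ne s_{b'}(b')$, and it follows that $s_b=s_{b'}$.

The common map $s$ is admissible, since $s(b)=j(b)\ne0$. Equation (\ref{roots}) says that $\varphi^*=(\mu_k\circ p_s)^*$, and it determines $s$ and $k$. As $H_1(\PS_m;\ZZ)$ is torsion-free, the two maps also agree on integral homology.
\end{proof}

\section{The proof of Theorem \ref{main}}
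In this section we promote Proposition \ref{homology} from homology to the group. We prove two lemmas about free groups and then put them together. Throughout, $m\ge3$ and $F=F_m$.

\subsection{A lemma on centralizers}
We recall the Johnson homomorphisms; see \cite{And,Sat}. Let $F=\Gamma_1\supset\Gamma_2\supset\cdots$ be the lower central series. The space $\bigoplus_r(\Gamma_r/\Gamma_{r+1})\otimes\QQ$ is the free Lie algebra on the classes $X_1,\dots,X_m$ of the generators. We view it inside the free associative algebra $\QQ\langle X_1,\dots,X_m\rangle$, to which its derivations extend.

Let $J_r<\Aut(F)$ be the group acting trivially on $F/\Gamma_{r+1}$. For $\gamma\in J_r$, let $D_r(\gamma)$ be the derivation that sends $X_c$ to the class of $\gamma(x_c)x_c^{-1}$ in degree $r+1$. Then $\bigcap_rJ_r=1$, the map $D_r$ is a homomorphism with kernel $J_{r+1}$, and $[J_r,J_t]\subset J_{r+t}$. Moreover $D_{r+t}$ takes the commutator of $\gamma\in J_r$ and $\gamma'\in J_t$ to $\pm[D_r(\gamma),D_t(\gamma')]$. Note that $\PS_m\subset J_1$.

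For distinct $a,d\in[m]$, put
\[
\beta_{a,d}=\prod_{c\in[m]\setminus\{a,d\}}\chi_{cd}.
\]
This automorphism fixes $x_a$ and conjugates all the other generators by $x_d$.

\begin{lem}\label{central}
Let $a\in[m]$ and $\theta\in[\PS_m,\PS_m]$. Suppose that for each $d\in[m]\setminus\{a\}$, the element $\theta$ commutes with an element of $\PS_m$ homologous to a nonzero power of $\beta_{a,d}$. Then $\theta=1$.
\end{lem}
\begin{proof}
We start with an observation. Let $I$ be a set of letters not containing $X_d$. Let $\partial$ be the derivation that equals $\ad X_d$ on the letters of $I$ and vanishes on the other letters. Then
\begin{equation}\label{ker}
\ker\partial\text{ is spanned by the monomials with no letter from }I .
\end{equation}
Indeed, $\partial$ sends a monomial to a signed sum of the monomials obtained by inserting $X_d$ just before or just after a letter of $I$. Inserting $X_d$ before the first letter of $I$ increases the position of that letter by one, and every other insertion leaves this position unchanged. Suppose that an element $u$ involves a letter of $I$, and consider its monomials for which this position is largest. Their contributions to $\partial u$ with position one larger are distinct and cannot cancel. This proves (\ref{ker}).

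Now suppose that $\theta\ne1$. Then $\theta\in J_r\setminus J_{r+1}$ for some $r\ge2$, and $D=D_r(\theta)$ is nonzero. Write $Y=X_a$, and let $c,d$ range over $[m]\setminus\{a\}$. By hypothesis $D$ commutes with the derivations $\delta_d=D_1(\beta_{a,d})$, which are given by
\[
\delta_d(X_c)=[X_d,X_c],\qquad\delta_d(Y)=0 .
\]
By (\ref{ker}) we have $\ker\delta_d=\QQ\langle X_d,Y\rangle$, and $D$ preserves this kernel. There are at least two values of $d$, so $D(Y)\in\QQ[Y]$. As $D(Y)$ is a Lie element of degree $r+1$, it is zero. Likewise $u_d=D(X_d)$ lies in $\QQ\langle X_d,Y\rangle$.

Put $\varepsilon_d=\ad X_d-\delta_d$. This derivation sends $Y$ to $[X_d,Y]$ and kills the other letters. For $c\ne d$, the equation $\delta_dD(X_c)=D\delta_d(X_c)$ reads
\begin{equation}\label{lie}
\varepsilon_d(u_c)=[X_c,u_d].
\end{equation}
The right side has degree one in $X_c$. The map $\varepsilon_d$ preserves the degree in $X_c$, and by (\ref{ker}) it is injective on Lie elements of degree $r+1$ in $X_c$ and $Y$. So $u_c$ has degree one in $X_c$, which means that $u_c=\lambda(\ad Y)^rX_c$ for some $\lambda\in\QQ$.

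Since $r\ge2$, the monomial $X_dY^{r-1}X_cY$ has coefficient $-r\lambda$ on the left side of (\ref{lie}). It does not occur on the right side, where every monomial begins or ends with $X_c$. Thus $u_c=0$ for all $c$. So $D=0$, a contradiction.
\end{proof}

\subsection{A criterion for a basis}
We use the relative form of Paulin's theorem proved by Guirardel--Levitt. The following is the case of \cite[Theorem 1.5]{GL} in which the group is free and there are no parabolic subgroups.

\begin{thm}[Guirardel--Levitt]\label{GL}
Let $A,B$ be finitely generated subgroups of $F$. Suppose that infinitely many outer automorphisms of $F$ act on each of $A$ and $B$ as conjugation by an element of $F$. Then $F$ has a nontrivial splitting over a trivial or infinite cyclic group in which $A$ and $B$ are elliptic.
\end{thm}

\begin{lem}\label{basis}
Let $z_1,\dots,z_m\in F$, with $z_c$ conjugate to $x_c$ for each $c$. Suppose that for all distinct $a,b\in[m]$ there is an automorphism of $F$, of infinite order in $\Out(F)$, that fixes $z_c$ for $c\ne a$ and acts on $\langle z_a,z_b\rangle$ as conjugation by an element of $F$. Then $z_1,\dots,z_m$ is a basis of $F$.
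\end{lem}
\begin{proof}
The elements $z_c$ are primitive, they normally generate $F$, and they form a basis of $H_1(F;\ZZ)$. Fix $a$ and put $A=\langle z_c:c\ne a\rangle$.

\medskip\noindent
{\bf Step 1: for each $b\ne a$ there is a decomposition $F=G*\langle v\rangle$ with $A\subset G$ and $z_a\in\langle z_b,v\rangle$.}

Apply Theorem \ref{GL} to $A$ and $B=\langle z_a,z_b\rangle$, and collapse the splitting to one edge. The result is not an HNN extension, because elliptic elements normally generate $F$. So $F=G*_CG'$, where $C$ is cyclic and is proper in both factors.

Neither factor contains a conjugate of every $z_c$. For if $G$ did, then $G'/\langle\!\langle C\rangle\!\rangle=F/\langle\!\langle G\rangle\!\rangle$ would be trivial. The free group $G'$ would then have cyclic abelianization, so it would be cyclic and equal to $C$.

Hence $A$ and $B$ fix distinct vertices of the Bass--Serre tree, and $z_b$ fixes the segment between them. Since $z_b$ is not a proper power, every edge of this segment has stabilizer $\langle z_b\rangle$. There is one orbit of edges and $\langle z_b\rangle$ is its own normalizer, so the segment is a single edge. We may therefore assume that
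\[
F=G*_{\langle z_b\rangle}G',\qquad A\subset G,\qquad B\subset G' .
\]
By the Kurosh subgroup theorem, $G'=\langle z_b\rangle*V$ for some $V\ne1$. Thus $F=G*V$. The image of $A$ in homology shows that $G$ has rank at least $m-1$. So $V$ is infinite cyclic, and we take $v$ to be a generator.

\medskip\noindent
{\bf Step 2: $F=G*\langle z_a\rangle$.}

Choose $b'\notin\{a,b\}$, and let $F=G_1*\langle v'\rangle$ be the decomposition of Step 1 for $b'$. The group $G\cap G_1$ is a free factor of both $G$ and $G_1$. It contains $A$, so its rank is at least $m-1$. Hence $G_1=G$.

We claim that $v'\in Gv^{\pm1}G$. Consider reduced words in $v$ and a basis of $G$. Write $v'=h_1wh_2$, where $h_1,h_2\in G$ and $w$ begins and ends with a letter $v^{\pm1}$. Every nonzero power of $w$ also begins and ends in this way, and has at least as many letters $v^{\pm1}$ as $w$. Since $F=\langle G,w\rangle$, every element of $F\setminus G$ has at least that many such letters. Taking the element $v$ proves the claim. After inverting $v'$ if necessary, we have $v'=h_1vh_2$.

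The element $z_a$ has a unique normal form
\[
z_a=g_0v^{\epsilon_1}g_1\cdots v^{\epsilon_\ell}g_\ell ,
\]
where $g_i\in G$, $\epsilon_i=\pm1$, and $g_i\ne1$ whenever $\epsilon_i=-\epsilon_{i+1}$. Since $z_a\in\langle z_b,v\rangle$, every $g_i$ is a power of $z_b$. We can also obtain the normal form by writing $z_a$ as a reduced word in $z_{b'},v'$ and substituting $v'=h_1vh_2$. This shows that $g_i$ is conjugate to a nontrivial power of $z_{b'}$ whenever $\epsilon_i=-\epsilon_{i+1}$. As $z_b$ and $z_{b'}$ are independent in homology, all the $\epsilon_i$ are equal. Finally, $z_a$ generates $F/\langle\!\langle G\rangle\!\rangle\cong\ZZ$, so $\ell=1$. Therefore $F=G*\langle z_a\rangle$.

\medskip\noindent
{\bf Step 3: conclusion.}

For every $a$ we now have $F=G^{(a)}*\langle z_a\rangle$, where $G^{(a)}$ contains $z_c$ for all $c\ne a$. Put $K_0=F$ and $K_t=G^{(1)}\cap\dots\cap G^{(t)}$. Assume inductively that $K_{t-1}$ has rank $m-t+1$. It contains $z_t$, so by the Kurosh theorem $K_t*\langle z_t\rangle$ is a free factor of $K_{t-1}$. The group $K_t$ contains $z_{t+1},\dots,z_m$ and so has rank at least $m-t$. Thus $K_{t-1}=K_t*\langle z_t\rangle$, and $K_t$ has rank $m-t$. It follows that $F=\langle z_1\rangle*\dots*\langle z_m\rangle$.
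\end{proof}

\subsection{The end of the proof}
\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $s$ and $k$ be given by Proposition \ref{homology}. The existence of $s$ shows that $n\ge m$.

\medskip\noindent
{\bf Step 1: $\varphi$ factors through $p_s$.}

Let $\chi_{ij}$ be a generator with $p_s(\chi_{ij})=1$. Then $\theta=\varphi(\chi_{ij})$ lies in $[\PS_m,\PS_m]$. At most one of $i,j$ belongs to $s([m])$, so we can choose $a\in[m]$ with $i,j\notin s([m]\setminus\{a\})$. By (R2), for each $d\in[m]\setminus\{a\}$ the generator $\chi_{ij}$ commutes with
\[
\prod_{c\in[m]\setminus\{a,d\}}\chi_{s(c)s(d)} .
\]
The image of this product under $\varphi$ is homologous to $\beta_{a,d}^{k_d}$. Lemma \ref{central} gives $\theta=1$, and (\ref{kernel}) completes the step.

From now on we may assume that $\varphi$ is an endomorphism of $\PS_m$ that agrees with $\mu_k$ on homology.

\medskip\noindent
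{\bf Step 2: $\varphi(\Inn(F))\subset\Inn(F)$.}

Fix $b\in[m]$ and choose $c\in[m]\setminus\{b\}$. The stabilizer of $x_b$ in $\PS_m$ surjects onto $\PS_m/\Inn(F)$, with kernel generated by $\iota(x_b)$. The integral class $e^b_{c0}$ takes the value $1$ on $\iota(x_b)$. Hence the subgroup
\[
E=\{\gamma\in\PS_m:\gamma(x_b)=x_b\text{ and }e^b_{c0}(\gamma)=0\}
\]
maps isomorphically onto $\PS_m/\Inn(F)$. Let $\rho:\PS_m\to E$ be the resulting retraction. Its kernel is $\Inn(F)$, and it fixes $\beta_{b,d}\in E$ for each $d\ne b$.

The element $\varphi(\chi_{0b})$ is homologous to the inner automorphism $\chi_{0b}^{k_b}$. So $\theta=\rho\varphi(\chi_{0b})$ lies in $[\PS_m,\PS_m]$. Since $\chi_{0b}$ commutes with $\beta_{b,d}$, the element $\theta$ commutes with $\rho\varphi(\beta_{b,d})$, which is homologous to $\beta_{b,d}^{k_d}$. By Lemma \ref{central}, $\theta=1$. Thus $\varphi(\chi_{0b})$ is inner for every $b$.

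Define $\psi:F\to F$ by $\varphi(\iota(w))=\iota(\psi(w))$. Applying $\varphi$ to (\ref{inner}) gives
\begin{equation}\label{equiv}
\varphi(\gamma)\circ\psi=\psi\circ\gamma\qquad\text{for all }\gamma\in\PS_m .
\end{equation}
Put $y_b=\psi(x_b)$. Since $H_1(F;\ZZ)$ injects into $H_1(\PS_m;\ZZ)$, the element $y_b$ is homologous to $x_b^{k_b}$ in $F$.

\medskip\noindent
{\bf Step 3: $y_b$ is conjugate to $x_b^{k_b}$.}

By (\ref{equiv}), the group $\varphi(\PS_m)$ preserves the conjugacy class of $y_b$. We claim that all of $\PS_m$ does. Choose a prime $p$ that does not divide $k_1\cdots k_m$, and let $N<F$ be a characteristic subgroup of $p$-power index. The group $\PS_m$ acts trivially on the abelianization of $F/N$, so its image in $\Aut(F/N)$ is a finite $p$-group. Since $\varphi$ is surjective on $H_1(-;\ZZ/p)$, the subgroup $\varphi(\PS_m)$ has the same image. So for every $\gamma\in\PS_m$, the elements $\gamma(y_b)$ and $y_b$ are conjugate in every such $F/N$, and hence in every finite $p$-quotient of $F$. Nonconjugate elements of a free group remain nonconjugate in some finite $p$-quotient \cite[Proposition I.4.8]{LS}. This proves the claim.

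Suppose that the cyclically reduced form of $y_b$ involves two different generators $x_c$ and $x_{c'}$, and choose $d\notin\{c,c'\}$. Write this cyclic word as a sequence of letters other than $x_d^{\pm1}$, separated by possibly trivial powers of $x_d$. The automorphism $\chi_{cd}^t$ changes a separating exponent by $\pm t$ if exactly one of the two neighboring letters is $x_c^{\pm1}$, and it leaves the exponent unchanged otherwise. The first case occurs, and no letters other than $x_d^{\pm1}$ cancel. So the cyclic length of $\chi_{cd}^t(y_b)$ is unbounded in $t$, contradicting the claim. Thus $y_b$ is conjugate to a power of one generator, and by homology this power is $x_b^{k_b}$.

\medskip\noindent
{\bf Step 4: the construction of $g$.}

Write $y_b=z_b^{k_b}$ with $z_b$ conjugate to $x_b$. Roots in $F$ are unique, so for distinct $a,b\in[m]$ equation (\ref{equiv}) gives
\begin{equation}\label{twist}
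\varphi(\chi_{ab})(z_a)=z_b^{k_b}z_az_b^{-k_b},\qquad\varphi(\chi_{ab})(z_c)=z_c\quad(c\ne a).
\end{equation}
In particular $\varphi(\chi_{ab})$ acts on $\langle z_a,z_b\rangle$ as conjugation by $z_b^{k_b}$. For $c\in[m]\setminus\{a,b\}$, the class $e^b_{ac}$ vanishes on $\Inn(F)$ and takes the value $k_b$ on $\varphi(\chi_{ab})$. So $\varphi(\chi_{ab})$ has infinite order in $\Out(F)$.

By Lemma \ref{basis}, the $z_b$ form a basis. Hence $g(x_b)=z_b$ defines an element $g\in\PS_m$. Equation (\ref{twist}) says that $\varphi(\chi_{ab})=g\chi_{ab}^{k_b}g^{-1}$, which is the required formula.

The uniqueness of $s$ and $k$ is part of Proposition \ref{homology}. An automorphism of $F$ that centralizes $\mu_k(\PS_m)$ commutes with each $\iota(x_b^{k_b})$, so it fixes each $x_b$. Thus $g$ is unique as well.
\end{proof}

\section{Applications of Theorem \ref{main}}
In this section we specialize Theorem \ref{main}, first to surjections and then to automorphisms.

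\subsection{The proof of Theorem \ref{surj}}
\begin{proof}[\bf Proof of Theorem \ref{surj}]
Let $\varphi$ have image of finite index. Then $\varphi$ is dominant, and we write it as in Theorem \ref{main}. The group $\mu_k(\PS_m)$ has finite index in $\PS_m$. For distinct $b,c\in[m]$, the free group $Q_{\{0,b,c\}}$ has a basis $t_b,t_c$ given by the images of $\chi_{cb},\chi_{bc}$. The image of $\mu_k(\PS_m)$ in this group is $\langle t_b^{k_b},t_c^{k_c}\rangle$. A proper subgroup of finite index in $F_2$ has rank at least $3$. Hence $k_b=\pm1$ for all $b$.

It follows that $\mu_k$ is conjugation by the automorphism $x_b\mapsto x_b^{k_b}$ of $F_m$. So $\varphi$ is $p_s$ followed by an automorphism, and in particular it is surjective.

By (\ref{kernel}), the kernel of $p_s$ depends only on the set $s([m])$ and the index $s(0)$. Conversely, the kernel determines which generators survive, and these determine $s([m])$ and $s(0)$. There are $\binom nm$ choices for the set and then $n-m+1$ choices for the index.
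\end{proof}

\begin{rem}
The hypothesis $m\ge3$ is needed. For $n\ge3$, composing $r_{\{1,2,3\}}$ with surjections $F_3\to F_2\cong\PS_2$ gives infinitely many different kernels.
\end{rem}

\subsection{The proof of Corollary \ref{aut}}
\begin{proof}[\bf Proof of Corollary \ref{aut}]
When $n=m$, an admissible $s$ fixes $0$, and $p_s$ is conjugation by a permutation of the generators. By Theorem \ref{main} and the preceding proof, every automorphism of $\PS_m$ is therefore conjugation by an element of $\widetilde{WB}_m$. This element is unique, because by (\ref{inner}) the centralizer of $\Inn(F_m)$ in $\Aut(F_m)$ is trivial. Thus $\Aut(\PS_m)\cong\widetilde{WB}_m$.

Let $\alpha$ be an automorphism of $WB_m$. Dekimpe--Gon\c{c}alves--Ocampo \cite{DGO} proved that $\PS_m$ is characteristic in $WB_m$ for $m\ge3$. So $\alpha$ restricts on $\PS_m$ to conjugation by some $h\in\widetilde{WB}_m$. For $\gamma\in WB_m$, the elements $\alpha(\gamma)$ and $h\gamma h^{-1}$ act in the same way on $\PS_m$ by conjugation, and so they are equal. Hence $\Aut(WB_m)$ is the normalizer of $WB_m$ in $\widetilde{WB}_m$.

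Modulo $\PS_m$, this is the normalizer of $\mathfrak S_m$ in $\ZZ/2\wr\mathfrak S_m$. That normalizer is $\mathfrak S_m\times\ZZ/2$, where the second factor inverts all the $x_b$. Therefore $\Out(WB_m)\cong\ZZ/2$.
\end{proof}

\end{document}
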